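\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newcommand{\p}{\mathfrak{p}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\gldim}{gl\,dim}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{remarks}[equation]{Remarks}

\begin{document}

\title{Hochschild homology and rational singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Homologically homogeneous algebras, noncommutative crepant
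resolutions, Hochschild homology, rational singularities}
\subjclass[2020]{14A22, 14B05, 16E10, 16E40}

\begin{abstract}
We give a short proof of the theorem of Stafford and Van den Bergh that, over
an algebraically closed field of characteristic zero, a homologically
homogeneous affine algebra has a centre with rational singularities. The top
Hochschild homology of such an algebra is reflexive, so every canonical form on
the centre defines a Hochschild class. A matrix trace recovers the form from
this class and shows that it has no poles on a resolution.
\end{abstract}

\maketitle

\section{Introduction}

We work over an algebraically closed field $k$ of characteristic zero, and call
a $k$-algebra \emph{affine} if it is finitely generated. A normal
Cohen--Macaulay (CM) variety over $k$ has rational singularities exactly when
the differential forms of top degree on its smooth locus extend, locally on the
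variety, to a resolution. A crepant resolution provides such extensions by
definition. The purpose of this note is to explain directly why a
noncommutative crepant resolution provides them as well.

Let $\Delta$ be a prime affine $k$-algebra which is a finite module over its
centre. It is \emph{homologically homogeneous of dimension $d$} if every simple
$\Delta$-module has projective dimension $d<\infty$; see \cite{BH,SV}. A
\emph{noncommutative crepant resolution} of a normal affine domain $R$ is a
homologically homogeneous algebra $\End_R(M)$, with $M$ a nonzero finitely
generated reflexive $R$-module \cite{VdB2,SV}. We give a new proof of the
following result of Stafford and Van den Bergh \cite[Theorem~1.1]{SV}.

\begin{theorem}\label{intro} {\rm (Theorem~\ref{main})}
The centre $Z$ of a homologically homogeneous $k$-algebra $\Delta$ has rational
singularities. So does every normal affine $k$-domain that admits a
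noncommutative crepant resolution.
\end{theorem}

Here is the argument. It is classical that $Z$ is normal and CM of dimension
$d$ and that $\Delta$ is a reflexive $Z$-module. Let $V$ be the local ring of a
prime divisor on a resolution of $\Spec Z$. Up to a nonzero integer, the
pullback of $d$-forms factors through Hochschild homology as
\[
\Omega^d_Z\longrightarrow \HH_d(\Delta)\longrightarrow \Omega^d_V,
\]
where the second map is a trace for the action of $\Delta$ on the free
$V$-module $V\Delta$. Now $\Delta$ has a projective bimodule resolution of
length $d$, so $\HH_d(\Delta)$ is the \emph{kernel} of a map of reflexive
modules and is itself reflexive. The composite therefore extends to the double
dual $\omega_Z$ of $\Omega^d_Z$, which is what has to be shown.

\medskip

The proof in \cite{SV} uses rigid dualizing complexes and tame orders to show
that the dualizing bimodule $\omega_\Delta$ is invertible and locally of finite
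order. A cyclic cover and Boutot's theorem \cite{Bo} then reduce the problem to
the Calabi--Yau case, where $\omega_\Delta$ is compared with the dualizing
bimodule of a maximal order by derived base change. None of these steps is
needed here. We do keep three ideas from \cite{SV}: to test rationality on
differential forms, to enlarge $\Delta$ over a regular overring of $Z$, and to
control bimodule resolutions by means of simple bimodules.

The two displayed maps are standard. They are built from the maps of Hochschild,
Kostant and Rosenberg \cite{HKR} and the generalized trace; see
\cite[\S\S1.2--1.3]{Lo}. It is also a familiar principle that Hochschild classes
give forms on families of representations (see, for instance,
\cite[\S6.1.2]{BCS}). Our contribution is to combine these maps with the
reflexivity of $\HH_d(\Delta)$.

We know of no earlier proof of the full theorem other than the original one.
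Ingalls and Yasuda \cite{IY} show that $\Spec Z$, with the ramification divisor
of $\Delta$, is Kawamata log terminal, but they use Theorem~\ref{intro} to do
so. Dao, Iyama, Takahashi and Vial \cite{DITV} use $K$-theory and algebraic
cycles to obtain rationality from a weaker kind of noncommutative resolution,
for surfaces and for certain graded rings.

Section~\ref{sec-hh} collects the classical facts about $\Delta$. We include
their proofs, so that no result on homologically homogeneous rings has to be
assumed. The argument outlined above is carried out in
Sections~\ref{sec-forms} and~\ref{sec-main}.

\medskip

\noindent
{\bf Notation.}
From now on $\Delta$ is a prime affine $k$-algebra, finite over its centre $Z$.
Thus $Z$ is a domain, affine by the Artin--Tate lemma
\cite[Lemma~13.9.10]{MR}, and $\Delta$ is torsion-free over $Z$. We write $K$
for the fraction field of $Z$ and set
\[
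A=K\otimes_Z\Delta,\qquad N=\dim_KA,\qquad
\Delta^e=\Delta\otimes\Delta^{\mathrm{op}}.
\]
Modules are left modules. Unadorned tensor products and the modules of K\"ahler
forms $\Omega^n$ are taken over $k$. The rings $\Delta$ and $\Delta^e$ are
finite over the affine central subalgebras $Z$ and $Z\otimes Z$. They are
therefore noetherian, their simple modules are finite dimensional, and the
$\Ext$ groups between their finitely generated modules are finite over these
subalgebras and commute with central localization.

\section{Preliminaries on homologically homogeneous rings}\label{sec-hh}

The results of this section are known. We first bound the projective dimension
of $\Delta$ as a bimodule and then describe $\Delta$ as a $Z$-module.

\subsection*{Bimodule resolutions}
We use the standard fact that projective dimension can be tested on simple
modules.

\begin{lemma}\label{simples}
Let $\Gamma$ be a $k$-algebra which is finite over an affine central subalgebra
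$C$, and let $M$ be a finitely generated $\Gamma$-module. If
$\Ext^i_\Gamma(M,S)=0$ for all $i>d$ and all simple $S$, then $\pd M\le d$.
\end{lemma}

\begin{proof}
Otherwise there is a finitely generated $M'$ with
$E=\Ext^i_\Gamma(M,M')\ne0$ for some $i>d$. Among all such $M'$ choose one whose
annihilator $I\subseteq C$ is as large as possible, and take a maximal ideal
$\m$ of $C$ with $\m E\neq E$. By hypothesis $M'$ cannot have finite length, so
there exists $x\in\m\smallsetminus I$. The kernel and cokernel of $x$ on $M'$
are killed by $I+Cx$, so $\Ext^{>d}_\Gamma(M,-)$ vanishes on both. Hence the
maps $M'\twoheadrightarrow xM'\hookrightarrow M'$ induce surjections on
$\Ext^i_\Gamma(M,-)$. This gives $xE=E$, a contradiction.
\end{proof}

\begin{proposition}\label{bimodule}
If every simple $\Delta$-module has projective dimension at most $d$, then there
is a resolution
\begin{equation}\label{resolution}
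0\to P_d\to P_{d-1}\to\cdots\to P_0\to\Delta\to0
\end{equation}
by finitely generated projective $\Delta^e$-modules, and $\gldim\Delta\le d$.
\end{proposition}

\begin{proof}
A simple $\Delta^e$-module is finite dimensional. As $k$ is algebraically
closed, it is the tensor product of a simple left and a simple right
$\Delta$-module, and so has the form $\Hom_k(S,T)$ for simple $\Delta$-modules
$S$ and $T$. The usual adjunction \cite[Lemma~9.1.9]{We} gives
\[
\Ext^i_{\Delta^e}(\Delta,\Hom_k(S,T))\cong\Ext^i_\Delta(S,T),
\]
which is zero for $i>d$. Thus Lemma~\ref{simples} yields \eqref{resolution}.
This sequence splits as a sequence of right $\Delta$-modules, so applying
$-\otimes_\Delta M$ to it gives a projective resolution of any
$\Delta$-module~$M$.
\end{proof}

\subsection*{Depth and normality}
The next result is due to Brown and Hajarnavis \cite[Theorems~2.5 and~6.1]{BH},
except for the CM property of $Z$, for which we use the usual trace argument as
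in \cite[Section~2]{SV}. It is the starting point of the original proof too.

\begin{proposition}\label{classical}
Let $\Delta$ be homologically homogeneous of dimension $d$. Then:
\begin{enumerate}
\item $\dim Z=d$ and $\Delta$ is a maximal CM $Z$-module;
\item $Z$ is normal and $\Delta$ is a reflexive $Z$-module;
\item $Z$ is CM.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $n=\dim Z$ and choose a Noether normalization
$C=k[t_1,\dots,t_n]\subseteq Z$. Let $\m$ be a maximal ideal of $C$. By
Proposition~\ref{bimodule} we have $\gldim\Delta_\m\le d$. If $M$ and $M'$ are
finitely generated $\Delta_\m$-modules and $M$ is free over $C_\m$, then
\begin{equation}\label{shift}
\Ext^i_{\Delta_\m}(M,M')\neq0\quad\Longrightarrow\quad i+n\le d.
\end{equation}
Indeed, write $E$ for this $\Ext$ group. If $x\in\m C_\m$ is $M$-regular, then
$\Ext^{i+1}_{\Delta_\m}(M/xM,M')$ contains $E/xE$, which is nonzero by
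Nakayama's lemma. Repeating this along a regular system of parameters of $C_\m$
proves \eqref{shift}.

(1) For general $\m$ the module $\Delta_\m$ is free over $C_\m$. Taking
$M=M'=\Delta_\m$ and $i=0$ in \eqref{shift} gives $n\le d$.

Now let $\m$ be arbitrary, let $x_1,\dots,x_r\in\m C_\m$ be a maximal
$\Delta_\m$-regular sequence, and put $Q=\Delta_\m/(x_1,\dots,x_r)\Delta_\m$.
The Koszul complex shows that $\pd_{\Delta_\m}Q\le r$. By maximality, the
elements of $Q$ killed by $\m$ form a nonzero finite dimensional submodule,
which contains a simple $\Delta$-module $S$. As $S$ is supported only at $\m$,
we have $\pd_{\Delta_\m}S=\pd_\Delta S=d$, so $\Ext^d_{\Delta_\m}(S,M')\ne0$ for
some $M'$. Since $\gldim\Delta_\m\le d$, this group is a quotient of
$\Ext^d_{\Delta_\m}(Q,M')$. Hence $d\le r\le n\le d$. Therefore $n=d$ and
$\Delta$ is projective over $C$, that is, maximal CM over $Z$.

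(2) Let $Z'\subseteq K$ be the normalization of $Z$ and put
$\Delta'=Z'\Delta\subseteq A$. This is a finitely generated torsion-free
$C$-module, so it is locally free outside a closed subset of $\Spec C$ of
codimension at least two. For $\m$ outside that subset, \eqref{shift} and (1)
show that $\Delta'_\m$ is a projective $\Delta_\m$-module. Let $T$ be its trace
ideal, the two-sided ideal of $\Delta_\m$ spanned by the images of all
$\Delta_\m$-linear maps $\Delta'_\m\to\Delta_\m$. Each such map extends to a
$K$-linear endomorphism of $A$, so $Z'T=T$. The dual basis lemma now gives
\[
\Delta'_\m=T\Delta'_\m=Z'T\Delta_\m=T\subseteq\Delta_\m .
\]
Thus $\Delta'$ and $\Delta$ agree in codimension one over $C$. As $\Delta$ is
projective over $C$, they are equal, and $Z'\subseteq\Delta\cap K=Z$. So $Z$ is
normal, and a maximal CM module over a normal domain is reflexive
\cite[Proposition~1.4.1]{BrH}.

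(3) Each $a\in\Delta$ is integral over $Z$. The trace of left multiplication by
$a$ on the $K$-vector space $A$ is therefore integral over $Z$, and lies in $Z$
by (2). After division by $N$, this trace splits the inclusion
$Z\subseteq\Delta$. Hence $Z$ is projective over $C$, and so is CM.
\end{proof}

\section{Hochschild homology and differential forms}\label{sec-forms}

This section contains the two lemmas on which the proof rests. Each uses one of
the two usual descriptions of Hochschild homology \cite[\S1.1]{Lo}. The first is
$\HH_n(\Delta)=\Tor_n^{\Delta^e}(\Delta,\Delta)$. The second is as the homology
of the complex with $\Delta^{\otimes(n+1)}$ in degree $n$ and differential
\begin{align*}
b(a_0\otimes\cdots\otimes a_n)
={}&\sum_{i=0}^{n-1}(-1)^i\,a_0\otimes\cdots\otimes a_ia_{i+1}\otimes\cdots\otimes a_n\\
&+(-1)^n\,a_na_0\otimes a_1\otimes\cdots\otimes a_{n-1}.
\end{align*}
The centre $Z$ acts through the first argument of $\Tor$, or equivalently by
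multiplication on $a_0$.

Recall that, when $Z$ is normal, a finitely generated $Z$-module $M$ is
reflexive if and only if it is torsion-free and
\begin{equation}\label{intersection}
M=\bigcap_{\operatorname{ht}\p=1}M_\p\qquad\text{inside }K\otimes_ZM.
\end{equation}
It follows that the kernel of a map between finitely generated reflexive modules
is reflexive.

\begin{lemma}\label{reflexive}
If $\Delta$ is homologically homogeneous of dimension $d$, then $\HH_d(\Delta)$
is a finitely generated reflexive $Z$-module.
\end{lemma}

\begin{proof}
Since the resolution \eqref{resolution} stops in degree $d$,
\[
\HH_d(\Delta)=\ker\bigl(\Delta\otimes_{\Delta^e}P_d\longrightarrow
\Delta\otimes_{\Delta^e}P_{d-1}\bigr).
\]
As a $Z$-module, each $\Delta\otimes_{\Delta^e}P_i$ is a summand of a finite
direct sum of copies of $\Delta$, and so is reflexive by
Proposition~\ref{classical}(2). Hence the kernel is reflexive.
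\end{proof}

For any commutative $k$-algebra $Z$, antisymmetrization is a well-defined
$Z$-linear map $\Omega^n_Z\to\HH_n(Z)$ \cite[Proposition~1.3.12]{Lo}. Composing
it with the map induced by $Z\subseteq\Delta$, we obtain the $Z$-linear map
$\varepsilon:\Omega^n_Z\to\HH_n(\Delta)$ given by
\[
\varepsilon(z_0\,\dd z_1\wedge\cdots\wedge\dd z_n)=
\Bigl[\,\sum_{\sigma\in S_n}\sgn(\sigma)\,
z_0\otimes z_{\sigma(1)}\otimes\cdots\otimes z_{\sigma(n)}\Bigr].
\]
The second lemma leads back from Hochschild classes to forms. It needs no
homological hypothesis on $\Delta$.

\begin{lemma}\label{trace}
Let $V$ be a discrete valuation ring with $Z\subseteq V\subseteq K$. For each
$n$ there is a $Z$-linear map $\tau:\HH_n(\Delta)\to\Omega^n_V$ such that
$\tau\varepsilon$ is $n!\,N$ times the natural map $\Omega^n_Z\to\Omega^n_V$.
\end{lemma}

\begin{proof}
The $V$-module $V\Delta\subseteq A$ is finitely generated and torsion-free, and
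it spans $A$, so it is free of rank $N$. Left multiplication on it gives a
$k$-algebra map $\rho:\Delta\to M_N(V)$ which sends each $z\in Z$ to the scalar
matrix $z$. Writing $X_i=\rho(a_i)$, define
\[
\tau(a_0\otimes\cdots\otimes a_n)=\Tr(X_0\,\dd X_1\cdots\dd X_n)\in\Omega^n_V.
\]
Here $\dd$ is applied to each entry, and the matrices are multiplied over the
exterior algebra $\Omega^\bullet_V$. This map is $Z$-linear.

To see that it kills boundaries, take $a_0,\dots,a_{n+1}\in\Delta$ and put
\[
u_j=\Tr(X_0\,\dd X_1\cdots\dd X_{j-1}\;X_j\;\dd X_{j+1}\cdots\dd X_{n+1})
\qquad(1\le j\le n+1).
\]
The Leibniz rule, together with cyclicity of the trace for the last term, gives
\[
\tau b(a_0\otimes\cdots\otimes a_{n+1})
=u_1+\sum_{i=1}^n(-1)^i(u_i+u_{i+1})+(-1)^{n+1}u_{n+1}=0.
\]
So $\tau$ is defined on $\HH_n(\Delta)$. Since $\rho(Z)$ consists of scalar
matrices, $\tau$ sends each of the $n!$ signed terms in the formula for
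$\varepsilon$ to $Nz_0\,\dd z_1\wedge\cdots\wedge\dd z_n$.
\end{proof}

\section{Rationality of the centre}\label{sec-main}

We can now prove Theorem~\ref{intro}. Suppose that $Z$ is normal of dimension
$d$. For a height one prime $\p$ the ring $Z_\p$ is regular, so
$(\Omega^d_Z)_\p$ is a free $Z_\p$-submodule of $\Omega^d_K$. The canonical
module of $Z$ is
\[
\omega_Z=\bigcap_{\operatorname{ht}\p=1}(\Omega^d_Z)_\p\ \subseteq\ \Omega^d_K .
\]
Let $Y\to\Spec Z$ be a resolution of singularities. As in \cite{SV}, we use
Kempf's criterion (\cite[p.~50]{KKMS}, \cite[Theorem~5.10]{KM}): \emph{$Z$ has
rational singularities if and only if $Z$ is CM and every form in $\omega_Z$ is
regular on $Y$.}

\begin{theorem}\label{main}
The centre $Z$ of a homologically homogeneous $k$-algebra $\Delta$ has rational
singularities. So does every normal affine $k$-domain that admits a
noncommutative crepant resolution.
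\end{theorem}

\begin{proof}
Let $\Delta$ have dimension $d$. By Proposition~\ref{classical}, $Z$ is normal
and CM of dimension $d$. Fix $w\in\omega_Z$ and a resolution $Y\to\Spec Z$. As
$Y$ is smooth, it suffices to show that $w$ has no pole along any prime divisor
of $Y$. Let $V$ be the local ring of such a divisor, so that
$Z\subseteq V\subseteq K$ and $\Omega^d_V\subseteq\Omega^d_K$. We must show that
$w\in\Omega^d_V$.

Put $H=\HH_d(\Delta)$. Applying $K\otimes_Z-$ to $\varepsilon$ and to the map
$\tau$ of Lemma~\ref{trace} gives maps
\[
\Omega^d_K\xrightarrow{\ \varepsilon_K\ }K\otimes_ZH
\xrightarrow{\ \tau_K\ }\Omega^d_K
\]
whose composite is multiplication by $d!\,N$. By Lemma~\ref{reflexive}, $H$ is
reflexive. For every height one prime $\p$ of $Z$ we have
$w\in(\Omega^d_Z)_\p$, and so $\varepsilon_K(w)\in H_\p$. Thus
$\varepsilon_K(w)\in H$ by \eqref{intersection}, and
\[
d!\,N\,w=\tau_K\varepsilon_K(w)\in\tau(H)\subseteq\Omega^d_V.
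\]
As $k$ has characteristic zero, $w\in\Omega^d_V$. This proves the first
assertion.

For the second, let $\End_R(M)$ be a noncommutative crepant resolution of a
normal affine domain $R$. It is an $R$-order in a matrix algebra over the
fraction field of $R$. Its centre therefore lies in that field and is finite
over $R$, and so equals $R$. Now apply the first assertion.
\end{proof}

\begin{remarks}
(1) The two proofs are related as follows. Van den Bergh's duality \cite{VdB1}
identifies $\HH_d(\Delta)$ with the centre of the bimodule $\omega_\Delta$, and
in \cite[Section~2]{SV} that centre is identified with $\omega_Z$. We need
neither identification. The advantage of $\HH_d(\Delta)$ over $\omega_\Delta$ is
that it is covariant for arbitrary algebra maps, and in particular for
$\rho:\Delta\to M_N(V)$.

(2) Apart from resolution of singularities and Kempf's criterion, the
characteristic of $k$ was used only to divide by $N$ and by $d!$. Over an
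algebraically closed field of characteristic $p\nmid d!\,N$, the same argument
shows that $Z$ is normal and CM, and that $\omega_Z$ lies in the image of
$\Omega^d_V\to\Omega^d_K$ for every discrete valuation ring
$Z\subseteq V\subseteq K$. The counterexample in \cite[Section~5]{SV} has $p=2$,
$d=3$ and $N=4$.
\end{remarks}

\begin{thebibliography}{KKMS}

\bibitem[Bo]{Bo}
J.-F. Boutot, \emph{Singularit\'es rationnelles et quotients par les groupes
r\'eductifs}, Invent. Math. \textbf{88} (1987), 65--68.

\bibitem[BCS]{BCS}
T. Bozec, D. Calaque and S. Scherotzke, \emph{Relative critical loci and quiver
moduli}, arXiv:2006.01069.

\bibitem[BH]{BH}
K. A. Brown and C. R. Hajarnavis, \emph{Homologically homogeneous rings}, Trans.
Amer. Math. Soc. \textbf{281} (1984), 197--208.

\bibitem[BrH]{BrH}
W. Bruns and J. Herzog, \emph{Cohen--Macaulay rings}, Cambridge University
Press, Cambridge, 1993.

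\bibitem[DITV]{DITV}
H. Dao, O. Iyama, R. Takahashi and C. Vial, \emph{Non-commutative resolutions
and Grothendieck groups}, J. Noncommut. Geom. \textbf{9} (2015), 21--34.

\bibitem[HKR]{HKR}
G. Hochschild, B. Kostant and A. Rosenberg, \emph{Differential forms on regular
affine algebras}, Trans. Amer. Math. Soc. \textbf{102} (1962), 383--408.

\bibitem[IY]{IY}
C. Ingalls and T. Yasuda, \emph{Log centres of noncommutative crepant
resolutions are Kawamata log terminal: remarks on a paper of Stafford and van
den Bergh}, arXiv:2302.08376.

\bibitem[KKMS]{KKMS}
G. Kempf, F. Knudsen, D. Mumford and B. Saint-Donat, \emph{Toroidal embeddings
I}, Lecture Notes in Math., vol. 339, Springer, Berlin, 1973.

\bibitem[KM]{KM}
J. Koll\'ar and S. Mori, \emph{Birational geometry of algebraic varieties},
Cambridge University Press, Cambridge, 1998.

\bibitem[Lo]{Lo}
J.-L. Loday, \emph{Cyclic homology}, second ed., Grundlehren Math. Wiss.,
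vol. 301, Springer, Berlin, 1998.

\bibitem[MR]{MR}
J. C. McConnell and J. C. Robson, \emph{Noncommutative Noetherian rings}, Wiley,
Chichester, 1987.

\bibitem[SV]{SV}
J. T. Stafford and M. Van den Bergh, \emph{Noncommutative resolutions and
rational singularities}, Michigan Math. J. \textbf{57} (2008), 659--674;
arXiv:math/0612032.

\bibitem[VdB1]{VdB1}
M. Van den Bergh, \emph{A relation between Hochschild homology and cohomology
for Gorenstein rings}, Proc. Amer. Math. Soc. \textbf{126} (1998), 1345--1348;
erratum, ibid. \textbf{130} (2002), 2809--2810.

\bibitem[VdB2]{VdB2}
M. Van den Bergh, \emph{Non-commutative crepant resolutions}, The legacy of
Niels Henrik Abel, Springer, Berlin, 2004, pp. 749--770.

\bibitem[We]{We}
C. A. Weibel, \emph{An introduction to homological algebra}, Cambridge
University Press, Cambridge, 1994.

\end{thebibliography}

\end{document}
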